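\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}

\title[Optimal degenerations via the Hilbert point]{K-semistability of optimal degenerations via the Hilbert point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
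Dervan proved that a test configuration minimising the normalised Donaldson-Futaki invariant has relatively K-semistable central fibre. We give a short, self-contained proof for arbitrary polarised schemes. It consists of decomposing one vector into weight spaces and differentiating one function.
\end{abstract}

\maketitle

\section{Introduction}

The Yau-Tian-Donaldson programme studies canonical K\"ahler metrics on a polarised variety $(X,L)$ through its test configurations, which are $\C^*$-equivariant degenerations of $(X,L)$. Each has a Donaldson-Futaki invariant, and $(X,L)$ is K-semistable when none of these invariants is negative \cite{Don02}. There is also a version relative to a vector field, introduced by Sz\'ekelyhidi in connection with extremal metrics \cite{Sze}.

To compare two test configurations, one divides the Donaldson-Futaki invariant by the $L^2$-norm. A minimiser of this ratio is called an optimal degeneration. On a manifold, minus the ratio bounds the Calabi functional from below \cite{Don05}; for the sharpness of the resulting bound see the recent preprint \cite{His}. This note gives a simpler proof of the following theorem of Dervan.

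\begin{theorem}\label{main}\cite[Theorem 1.1]{Der}
Let $(X,L)$ be a polarised scheme admitting an optimal degeneration. Let $(Y,H)$ be its central fibre, and let $v$ generate the induced $\C^*$-action. Then, relative to $v$, the scheme $(Y,H)$ is K-semistable.
\end{theorem}

We keep the basic idea of \cite{Der}, which goes back to Li-Xu and Li-Wang-Xu \cite{LX,LWX}: an equivariant degeneration of $Y$ with generator $w$ should give degenerations of $X$ with generators $mv+w$, and these compete with the optimal one. The proof in \cite{Der} has three parts. The competitors are quoted from \cite[Lemma 3.1]{LWX} and \cite[Section 6]{LX}, where they are obtained through initial ideals and the methods of toric degeneration. Next, the invariants of $v$ are carried to the new central fibre using a result of Wang and an Euler characteristic argument. Finally, $w$ is made orthogonal to $v$, and there are two cases according to whether the Futaki invariant of $v$ vanishes, the main one being settled by rescaling and an estimate.

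Here we start at the last central fibre and extend its projective embedding backwards along both degenerations. The Hilbert point of $X$ is then a single vector in a representation of $(\C^*)^2$, and the competitors are given by the explicit formula \eqref{curve}. No valuations, filtrations or initial ideals appear. The embedding itself shows that the invariants of $v$ are unchanged. Lastly, the relative Donaldson-Futaki invariant is, up to a positive factor, the derivative of the normalised invariant along the competitors. So no orthogonalisation, rescaling or division into cases is needed, and the sign of the minimum plays no role.

The individual ingredients are classical. Lemma \ref{extend} is the usual equivariant embedding of a test configuration \cite[Section 5]{Don05}, \cite{RT}, and we include its proof. The calculation with weights is modelled on Geometric Invariant Theory, where Ramanan and Ramanathan \cite{RR} proved the counterpart of Theorem \ref{main} for Kempf's optimal one-parameter subgroups \cite{Kem}. Halpern-Leistner's perturbation and recognition theorems \cite{HL} extend that picture to algebraic stacks. The relation between the weights of a Hilbert point and its degenerations underlies the state polytope of Bayer and Morrison \cite{BM}, and the Gr\"obner basis analogue of \eqref{curve} is \cite[Proposition 1.13]{Stu}.

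\section{K-stability}

All schemes are over $\C$. A polarised scheme is a projective scheme with an ample $\Q$-line bundle, and an action on it includes a lift to some power of that bundle. The integer $k$ is always sufficiently large and divisible.

Let a torus $T$ act on an $n$-dimensional polarised scheme $(Z,M)$. We write one-parameter subgroups of $T$ additively, with $t^u$ denoting the value of $u$ at $t\in\C^*$. Each $u\in\Hom(\C^*,T)\otimes\R$ has an infinitesimal generator $A_k(u)$ on $H^0(Z,M^k)$, which is linear in $u$. The invariants we need are defined from the standard expansions \cite{Don05,Sze}
\begin{align*}
\dim H^0(Z,M^k)&=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\\
\tr A_k(u)&=b_0(u)k^{n+1}+b_1(u)k^n+O(k^{n-1}),\\
\tr\big(A_k(u)A_k(u')\big)&=d_0(u,u')k^{n+2}+O(k^{n+1}).
\end{align*}

\begin{definition}\label{invariants}
The \emph{Futaki invariant}, \emph{inner product} and \emph{norm} are
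$$F(u)=\frac{a_1}{a_0}b_0(u)-b_1(u),\qquad \langle u,u'\rangle=d_0(u,u')-\frac{b_0(u)b_0(u')}{a_0},\qquad \|u\|=\langle u,u\rangle^{1/2}.$$
\end{definition}

Thus $F$ is linear, and $\langle\cdot,\cdot\rangle$ is symmetric, bilinear and positive semidefinite. Both depend only on the representations $H^0(Z,M^k)$.

\begin{definition}\cite{Don02}
A \emph{test configuration} $(\X,\L)$ for $(X,L)$ consists of a flat projective morphism $\X\to\C$, a relatively ample $\Q$-line bundle $\L$, a $\C^*$-action on $(\X,\L)$ covering multiplication on $\C$, and an identification $(\X_1,\L_1)=(X,L)$. If $u$ is the induced action on $(\X_0,\L_0)$, we set $\DF(\X,\L)=F(u)$ and $\|(\X,\L)\|=\|u\|$.

An \emph{optimal degeneration} is a test configuration of positive norm which minimises $\DF(\X,\L)/\|(\X,\L)\|$ among all test configurations for $(X,L)$ of positive norm.
\end{definition}

A test configuration of exponent $r$ is here read as $(\X,\L^{1/r})$. This amounts to the normalisation by the exponent made in \cite[Section 2]{Don05}.

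\begin{definition}\cite{Sze}
Let $v$ be a $\C^*$-action on $(Y,H)$ with $\|v\|>0$, and let $(\Y,\H)$ be a test configuration for $(Y,H)$ with defining action $w$. It is \emph{$v$-equivariant} if $v$ extends to an action on $(\Y,\H)$ which covers the identity of $\C$ and commutes with $w$. Its \emph{relative Donaldson-Futaki invariant}, computed on the central fibre, is
$$\DF_v(\Y,\H)=F(w)-\frac{\langle v,w\rangle}{\langle v,v\rangle}F(v).$$
We call $(Y,H)$ \emph{K-semistable relative to $v$} if this number is non-negative for every $v$-equivariant test configuration.
\end{definition}

We shall see below that $v$ has the same norm on $Y$ and on $\Y_0$, so the denominator is non-zero. Replacing $H$ by $H^r$ multiplies $\DF_v$ by $r^n$, so it does not affect semistability. When $\langle v,w\rangle=0$ the condition reads $\DF(\Y,\H)\geq0$, which is the form proved in \cite{Der}.

\section{Proof}

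Write $\PP(W)$ for the space of lines in a vector space $W$. We first recall that the projective embedding of a central fibre extends over the whole test configuration.

\begin{lemma}\label{extend}
Let $(\X,\L)$ be a test configuration. Let $T$ be its defining $\C^*$ or, in the equivariant case, the product of its two copies of $\C^*$. Put $V=H^0(\X_0,\L_0^k)$. Then the embedding $\X_0\subset\PP(V^*)$ extends to a $T$-equivariant closed embedding over $\C$
$$(\X,\L^k)\subset(\PP(V^*)\times\C,\mathcal O(1)),$$
for which every restriction map $V\to H^0(\X_t,\L_t^k)$ is an isomorphism.
\end{lemma}

\begin{proof}
By flatness and Serre vanishing, $E=H^0(\X,\L^k)$ is a finite free $\C[t]$-module with fibres $H^0(\X_t,\L_t^k)$. As $E$ is a direct sum of weight spaces, the surjection $E\to V$ has a $T$-equivariant linear splitting. This gives an equivariant map $V\otimes\C[t]\to E$ of free modules of equal rank. The set of $t$ at which it is not invertible is closed, is $\C^*$-invariant and omits $0$, so it is empty. Since $\L^k$ is relatively very ample, the isomorphism $V\otimes\C[t]\cong E$ defines the required embedding.
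\end{proof}

We also use the Hilbert scheme \cite{Gro}. Flat families of closed subschemes of $\PP(V^*)$ with a fixed Hilbert polynomial are represented by a scheme $\Hilb$, which by construction is a $\mathrm{GL}(V)$-equivariantly embedded closed subscheme of $\PP(W)$, for some finite-dimensional representation $W$ of $\mathrm{GL}(V)$. This is only a convenience, as Remark \ref{nohilb} explains.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\X,\L)$ be the optimal degeneration. Let $(\Y,\H)$ be any $v$-equivariant test configuration for $(Y,H)$, with defining action $w$ and central fibre $(Z,M)$. Through $v$ and $w$, the torus $(\C^*)^2$ acts on $V=H^0(Z,M^k)$.

\smallskip
\emph{The embedding.} Lemma \ref{extend} for $\Y$ gives a $v$-equivariant isomorphism $V\cong H^0(Y,H^k)$. As this holds for all sufficiently large and divisible $k$, the numbers $F(v)$ and $\|v\|$ are the same on $Z$ as on $Y$. Now fix $k$ and apply Lemma \ref{extend} to $\X$ as well, identifying $H^0(Y,H^k)$ with $V$. Then $X$, $Y$ and $Z$ all lie in $\PP(V^*)$, with $\X_t=t^vX$ and $\Y_t=t^wY$ for $t\neq0$. Both families are flat, so in $\Hilb\subset\PP(W)$ we have
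\begin{equation}\label{limits}
[Y]=\lim_{t\to0}t^v[X],\qquad [Z]=\lim_{t\to0}t^w[Y].
\end{equation}

\smallskip
\emph{The competitors.} Write $[X]=[\sum x_{ij}]$, a finite sum of non-zero vectors $x_{ij}\in W$ of weight $i$ for $v$ and weight $j$ for $w$. Let $(p,q)$ be the lexicographically smallest pair which occurs. By \eqref{limits}, $[Y]=[\sum_jx_{pj}]$, and hence $[Z]=[x_{pq}]$. For an integer $m>\max|j-q|$, consider
\begin{equation}\label{curve}
t^{mv+w}[X]=\Big[x_{pq}+\sum_{(i,j)\neq(p,q)}t^{m(i-p)+(j-q)}x_{ij}\Big].
\end{equation}
Every exponent in the sum is positive, because either $i>p$, or $i=p$ and $j>q$. So \eqref{curve} defines an equivariant morphism $\C\to\Hilb$ sending $1$ to $[X]$ and $0$ to $[Z]$. The corresponding flat family, polarised by $\mathcal O(1)^{1/k}$, is a test configuration for $(X,L)$ whose central fibre is $(Z,M)$ with the action $mv+w$.

\smallskip
\emph{The derivative.} Computing on $(Z,M)$, set
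$$f(s)=\frac{F(v+sw)}{\|v+sw\|}.$$
Since $\|v\|>0$, the denominator is positive and $f$ is smooth near $s=0$. For large $m$ the test configuration just constructed therefore has positive norm, and its normalised Donaldson-Futaki invariant is $f(1/m)$. That of $(\X,\L)$ is $f(0)$, by the first step. Optimality gives $f(1/m)\geq f(0)$ for all large $m$, and so
\[
0\leq f'(0)=\frac{F(w)}{\|v\|}-\frac{\langle v,w\rangle F(v)}{\|v\|^3}=\frac{\DF_v(\Y,\H)}{\|v\|}.\qedhere
\]
\end{proof}

\begin{remark}\label{nohilb}
A Grassmannian can replace the Hilbert scheme. Choose $d$ so large that the spaces $I_X,I_Y,I_Z$ of degree $d$ forms vanishing on these three schemes have the same dimension $e$, and $I_Z$ cuts out $Z$. Regard them as points of $\PP(W)$, where $W=\bigwedge^e\Sym^dV$. A limit of equations vanishes on the flat limit, so comparing dimensions gives $t^vI_X\to I_Y$ and $t^wI_Y\to I_Z$. The calculation \eqref{curve} then gives $t^{mv+w}I_X\to I_Z$. Hence the flat limit of $t^{mv+w}X$ is a closed subscheme of $Z$. It has the same Hilbert polynomial as $Z$, so it equals $Z$.
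\end{remark}

\end{document}
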